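\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Qs}{Q^{\mathrm{sat}}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rk}

\title{The order of a point on concurrent exceptional curves\\ of a del Pezzo surface of degree one}
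\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Keywords:} del Pezzo surfaces of degree 1, exceptional curves, torsion points,\\ root subsystems, Coxeter numbers\end{center}

\begin{abstract}
Desjardins and Winter proved that a point on at least 9 exceptional curves of a del Pezzo surface of degree 1 is torsion on its fiber of the associated elliptic surface. An example of van Luijk and de Vries shows that 8 curves do not suffice. We determine, in every characteristic and for every finite or infinite $m$, all configurations formed by the exceptional curves through a point of order $m$. In particular, a point on at least 9 exceptional curves has order $2$, $3$, $4$, $5$, $6$, $8$, $9$, $12$, $14$, $18$ or $30$, and a point on at least 10 has order $2$, $3$ or $5$. All these orders occur over $\mathbb{C}$, and exactly those up to $12$ occur over $\Q$. In characteristic $0$ there are exactly 13 configurations of 8 curves through a non-torsion point, and each of them occurs over $\Q$. The proofs use no computer calculations.
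\end{abstract}

\section{Introduction}

Let $S$ be a del Pezzo surface of degree 1 over a field $k$ of characteristic $p\geq0$, with canonical class $K$. The pencil $|{-K}|$ has one base point $\OO$, and blowing it up turns the members of the pencil into the fibers of a rational elliptic surface $\E$. Over $\overline{k}$ the surface $S$ has 240 exceptional curves, or \textsl{lines}, which give sections of $\E$ disjoint from the zero section. A point $P$ on a line is therefore a non-zero element of the group of smooth points of its fiber. By the \textsl{order} of $P$ we mean its order $m\in\{2,3,\ldots,\infty\}$ in that group. Lines are always counted over $\overline{k}$.

Desjardins and Winter asked how many lines through $P$ force $m$ to be finite, and proved that 9 lines do \cite[Theorem 1.4]{DW}. Van Luijk and de Vries then found a surface over $\Q$ with 8 lines through a point of infinite order \cite{vLdV}. So the number 9 is optimal, and the following finer question remains.

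\begin{question}\label{question}
How many lines can pass through a point of given order, and in which configurations?
\end{question}

We answer this question for every order and in every characteristic. The \textsl{diagram} of $P$ is the graph with one vertex for each line through $P$, and with $e\cdot e'-1$ edges between two lines $e\neq e'$. We write $\tilde X$ for the affine Dynkin diagram of type $X$.

\begin{theorem}\label{thm:nine}
If at least 9 lines pass through $P$, then the order of $P$, its diagram and the characteristic are as in a row of Table~\ref{tab:nine}. In particular, the order belongs to
$$\{2,3,4,5,6,8,9,12,14,18,30\}.$$
Conversely, each row occurs over every algebraically closed field whose characteristic it allows. If no row allows the pair $(m,p)$, then the maximal number of lines through a point of order $m$ in characteristic $p$ is 8.
\end{theorem}

\begin{table}[ht]
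\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|c|c|c}
Order & Diagram & Number of lines & Characteristic\\ \hline
2 & $5\tilde A_1$ & 10 & $p\neq2$\\
2 & $8\tilde A_1$ & 16 & $p=2$\\
3 & $3\tilde A_2$ & 9 & any\\
3 & $3\tilde A_2+A_1$ & 10 & $p\neq3$\\
3 & $4\tilde A_2$ & 12 & $p=3$\\
4 & $2\tilde A_3+A_1$ & 9 & $p\neq2$\\
5 & $2\tilde A_4$ & 10 & any\\
6 & $\tilde A_5+A_2+A_1$ & 9 & $p\neq2,3$\\
8 & $\tilde A_7+A_1$ & 9 & $p\neq2$\\
8 & $\tilde D_5+A_3$ & 9 & $p\neq2$\\
9 & $\tilde A_8$ & 9 & $p\neq3$\\
12 & $\tilde E_6+A_2$ & 9 & $p\neq3$\\
14 & $\tilde D_8$ & 9 & $p\neq2$\\
18 & $\tilde E_7+A_1$ & 9 & $p\neq2$\\
30 & $\tilde E_8$ & 9 & any
\end{tabular}
\caption{Points on at least 9 lines.}\label{tab:nine}
\end{table}

For 8 lines through a non-torsion point, \cite[Theorem 1.6]{DW} leaves 15 candidate diagrams, and 13 in characteristic $0$.\footnote{In the arXiv version of \cite{DW}, graphs 4 and 19 of Figure 1 are drawn as $A_4+A_3+A_1$ and $D_4+A_4$. These do not embed in $E_8$, and should be read as $2A_3+2A_1$ and $2D_4$.} The lines in the example of \cite{vLdV} have diagram $A_5+A_2+A_1$. We decide all the cases.

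\begin{theorem}\label{thm:eight}
Let $k$ be algebraically closed and not algebraic over a finite field. The diagrams of non-torsion points on 8 lines, on del Pezzo surfaces of degree 1 over $k$, are exactly
$$E_8,\ \ D_8,\ \ A_8,\ \ E_7+A_1,\ \ E_6+A_2,\ \ D_5+A_3,\ \ A_7+A_1,\ \ 2A_4,\ \ A_5+A_2+A_1,$$
together with $2D_4$, $D_6+2A_1$ and $2A_3+2A_1$ if $p\neq2$, and with $4A_2$ if $p\neq3$.
\end{theorem}

Both theorems come from a classification with no assumption on the number of lines. The lines correspond to the roots of $E_8$. The \textsl{type} of $P$ is the root subsystem $\Phi$ generated by the lines through $P$, up to the action of the Weyl group. There are 76 non-empty subsystems. We write $h(\Phi)$ for the largest Coxeter number of a component of $\Phi$.

\begin{theorem}\label{thm:all}
If $P$ has type $\Phi$ and order $m$, then $m\geq h(\Phi)$. The diagram of $P$ is the Dynkin diagram of $\Phi$, with each component of Coxeter number $m$ replaced by its affine diagram.

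In characteristic $p\notin\{2,3,5\}$, a pair $(\Phi,m)$ with $m\geq h(\Phi)$ occurs if and only if $\Phi$ is not $7A_1$, $8A_1$ or $D_4+4A_1$, and the pair is not one of the following 23:
$$\begin{array}{c|c||c|c}
\Phi & m & \Phi & m\\ \hline
6A_1 & 2,4,6 & 2D_4 & 6,8,10,12,14\\
A_3+4A_1 & 4,6 & D_6+2A_1 & 10,12,14\\
2A_3+2A_1 & 4,6,8 & 4A_2 & 3,6,9,12\\
D_4+3A_1 & 6,8,10 & &
\end{array}$$
\end{theorem}

Theorem~\ref{thm:general} gives the answer in all characteristics, including 2, 3 and 5. Since the question of Desjardins and Winter arose from the study of rational points, we also realize the extremal configurations over non-closed fields.

\begin{theorem}\label{thm:rational}
\begin{enumerate}[(i)]
\item Let $E$ be an elliptic curve over a field $k$ of characteristic $0$, and let $P\in E(k)$ have order $m$, with $5\leq m\leq\infty$. Take a diagram listed with $m$ in Table~\ref{tab:nine}, or the diagram $4A_2$ if $m$ is not listed. Then $E$ is a fiber of a del Pezzo surface of degree 1 over $k$ on which $P$ has this diagram. The surface is unique up to isomorphism over $\overline{k}$.
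\item A rational point on at least 9 lines of a del Pezzo surface of degree 1 over $\Q$ has order $2,3,4,5,6,8,9$ or $12$. All ten rows of Table~\ref{tab:nine} that have one of these orders and allow $p=0$ occur at rational points over $\Q$.
\item Every type other than $7A_1$, $8A_1$ and $D_4+4A_1$ occurs at a non-torsion rational point over~$\Q$. In particular, so do all 13 diagrams of Theorem~\ref{thm:eight}.
\end{enumerate}
\end{theorem}

We do not list the configurations of at most 8 lines that occur at rational torsion points over~$\Q$.

\begin{remark}
Table~\ref{tab:nine} contains the upper bounds of van Luijk and Winter \cite[Theorems 1.1 and 1.2]{vLW}, namely 16 concurrent lines if $p=2$, 12 if $p=3$, and 10 otherwise. They left open whether, for $p=5$, ten lines can meet outside the ramification curve of the map given by $|{-2K}|$, that is, in a point of order greater than 2. Example~\ref{ex:five} shows that they can.

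For 10 concurrent lines in characteristic $0$, Desjardins, Fu, Isham and Winter reduced the possibilities to seven configurations \cite[Theorem 1.3]{DFIW}. Examples were known for $2\tilde A_4$ \cite[Example 4.1]{SvL}, for $5\tilde A_1$ \cite{vLW,DFIW}, and, over $\F_{19}$, for $3\tilde A_2+A_1$ \cite{DFIW}. Our theorems show that the third also occurs over $\Q$, and that the other four never occur.
\end{remark}

\begin{remark}
We describe $S$ by the restriction of its Picard group to the fiber through $P$. This is the classical period map of Looijenga \cite{Loo} and M\'erindol \cite{Mer}; see also \cite{McM}. The use of relations among the lines to produce torsion is due to Desjardins and Winter, whose result on $n$-gons \cite[Proposition 5.3]{DW} concerns the diagrams $\tilde A_{n-1}$. The grading of roots by height modulo the Coxeter number goes back to Kostant \cite{Kos}. The further step needed here is to control the heights of the roots that lie in the rational span of $\Phi$ but not in $\Phi$.
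\end{remark}

Section~\ref{sec:background} collects what we need on root subsystems and on the period map, and Section~\ref{sec:examples} gives two examples. The classification is proved in Section~\ref{sec:all}. We deduce Theorems~\ref{thm:nine} and~\ref{thm:eight} in Section~\ref{sec:many}, and Theorem~\ref{thm:rational} in Section~\ref{sec:rational}.

\section{Background}\label{sec:background}

\subsection{Subsystems of the $E_8$ root system}

Let $\Lambda$ be the $E_8$ lattice with its positive definite pairing $\langle\cdot,\cdot\rangle$. Let $R$ be its set of roots, and $W$ its Weyl group, which is the full isometry group of $\Lambda$. The norm of $x$ is $\langle x,x\rangle$.

\begin{notation}\label{not}
Let $\Phi\subset R$ be a non-empty root subsystem with a base $B$. We put
$$Q=\Z\Phi,\qquad \Qs=\Lambda\cap\Q\Phi,\qquad T=\Qs/Q.$$
Then $R\cap Q=\Phi$. Let $\rho$ be half the sum of the positive roots of $\Phi$, and let $w_0$ be the longest element of the Weyl group $W(\Phi)$. The \textsl{height} of $x\in\Qs$ is $\hgt(x)=\langle x,\rho\rangle\in\frac12\Z$. It is the sum of the coordinates of $x$ with respect to $B$.
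\end{notation}

We use the following standard facts.

\begin{enumerate}[(F1)]
\item The Coxeter numbers of $A_n,D_n,E_6,E_7,E_8$ are $n+1,2n-2,12,18,30$. In a component with Coxeter number $h$, the heights of the roots are $\pm1,\ldots,\pm(h-1)$. Only the lowest root has height $1-h$ \cite[Chapter VI]{Bou}.

\item Take a set of roots with pairwise non-positive products, and join $\alpha\neq\beta$ by $-\langle\alpha,\beta\rangle$ edges. Each component of this graph is a finite or affine Dynkin diagram of type $A$, $D$ or $E$. The linear relations among the roots are generated by one relation for each affine component. Its coefficients, the \textsl{marks}, are coprime positive integers whose sum is the Coxeter number. Removing a vertex of mark 1 from an affine component leaves a base of the root system that it generates, and the removed vertex is the lowest root \cite[Chapter 4]{Kac}.

\item Let $Q_i$ be an irreducible root lattice with dual $Q_i^*$. The shortest vectors in a non-zero class of $Q_i^*/Q_i$ form the Weyl orbit of a \textsl{minuscule} weight, that is, a fundamental weight dual to a simple root of mark 1. Their norm is $j(n+1-j)/(n+1)$ with $1\leq j\leq n$ for $A_n$, it is $1$ or $n/4$ for $D_n$, it is $4/3$ for $E_6$, and it is $3/2$ for $E_7$. See \cite[Chapter VI]{Bou} and \cite[Chapter 4]{CS}.

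\item There are 76 non-empty subsystems up to $W$. The 40 with $T=0$ are given by the subdiagrams of the Dynkin diagram $E_8$. The other 36 and their groups $T$ are in Table~\ref{tab:sub}. A subsystem is determined up to $W$ by its Dynkin diagram, except that each of the five starred diagrams also belongs to one subsystem with $T=0$. See \cite{Dyn} for the subsystems, and \cite{OS} and \cite[Section 3]{BH} for the groups.
\end{enumerate}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{l|c|l}
$\Phi$ & $T$ & Invariants (Definition~\ref{def:H})\\ \hline
$(4A_1)^*$, $5A_1$, $A_2+4A_1$ & $\Z/2$ & $H_2=6$\\
$(A_3+2A_1)^*$, $A_3+3A_1$, $A_3+A_2+2A_1$ & $\Z/2$ & $H_2=8$\\
$(2A_3)^*$, $D_4+2A_1$ & $\Z/2$ & $H_2=10$\\
$(A_5+A_1)^*$, $A_5+2A_1$, $D_5+2A_1$, $D_4+A_3$ & $\Z/2$ & $H_2=12$\\
$(A_7)^*$, $D_6+A_1$ & $\Z/2$ & $H_2=18$\\
$D_8$, $E_7+A_1$ & $\Z/2$ & $H_2=30$\\
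$3A_2$, $3A_2+A_1$ & $\Z/3$ & $H_3=12$\\
$A_5+A_2$ & $\Z/3$ & $H_3=18$\\
$A_8$, $E_6+A_2$ & $\Z/3$ & $H_3=30$\\
$2A_3+A_1$ & $\Z/4$ & $H_2=10$, $H_4=18$\\
$D_5+A_3$ & $\Z/4$ & $H_2=14$, $H_4=30$\\
$A_7+A_1$ & $\Z/4$ & $H_2=18$, $H_4=30$\\
$2A_4$ & $\Z/5$ & $H_5=30$\\
$A_5+A_2+A_1$ & $\Z/6$ & $H_2=12$, $H_3=18$\\ \hline
$6A_1$, $A_3+4A_1$ & $(\Z/2)^2$ & $H_2=6$\\
$D_4+3A_1$ & $(\Z/2)^2$ & $H_2=10$\\
$2D_4$, $D_6+2A_1$ & $(\Z/2)^2$ & $H_2=14$\\
$2A_3+2A_1$ & $\Z/4\times\Z/2$ & $H_2=8$\\
$4A_2$ & $(\Z/3)^2$ & $H_3=12$\\ \hline
$7A_1$, $D_4+4A_1$ & $(\Z/2)^3$ & not needed\\
$8A_1$ & $(\Z/2)^4$ & not needed
\end{tabular}
\caption{The subsystems of $E_8$ with $T\neq0$.}\label{tab:sub}
\end{table}

We regard the elements of $T$ as cosets of $Q$. If $Q_i$ are the root lattices of the components of $\Phi$, then $T$ is a subgroup of $\bigoplus_i Q_i^*/Q_i$. The \textsl{support} of $t\in T$ is the union of the components in which $t$ is non-zero.

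\begin{lemma}\label{lem:coset}
Let $\Phi\neq8A_1$, and let $t\in T$ have order $d>1$.
\begin{enumerate}[(i)]
\item The coset $t$ contains roots. Their heights are exactly $-c_t,-c_t+1,\ldots,c_t$, for some $c_t\geq0$ in $\frac12\Z$.
\item The number $H(t)=d(c_t+1)$ is the Coxeter number of an affine diagram, from which the support of $t$ is obtained by removing a vertex of mark $d$.
\item If $d$ is prime, then all elements of $t$ have integral height. This also holds for $\Phi=8A_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The norms in (F3) are at most $\frac12\rk Q_i$, with equality only for $A_1$. So the shortest vectors of $t$ have norm less than 4, and as $\Lambda$ is even they are roots. By (F3) they form one orbit under $W(\Phi)$. Let $\omega$ be the dominant one, and put $c_t=\hgt(\omega)$ and $\beta=w_0\omega$. The largest and smallest heights in the orbit are $c_t$ and $\hgt(\beta)=-c_t$. A root in $t$ has product $0$ or $\pm1$ with each element of $B$, so a simple reflection changes its height by $0$ or $\pm1$. This proves (i).

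The set $B\cup\{\beta\}$ is linearly dependent and has pairwise non-positive products. By (F2) the component containing $\beta$ is affine. Its other vertices form a base of the support of $t$. Write its relation as $n_\beta\beta+\sum n_\alpha\alpha=0$. The marks are coprime and $B$ is a basis of $Q$, so $n_\beta=d$. Taking heights gives $\sum n_\alpha=dc_t$, which proves (ii).

For (iii), both $2c_t$ and $dc_t$ are integers, which settles the case of odd $d$. If $d=2$, then the affine diagram is not of type $A$, so $H(t)=2(c_t+1)$ is even. Finally, for $8A_1$ an element of $\Lambda$ is $\frac12\sum_{\alpha\in B}a_\alpha\alpha$ with $a_\alpha\in\Z$. Its norm $\frac12\sum a_\alpha^2$ is an integer, hence so is its height $\frac12\sum a_\alpha$.
\end{proof}

\begin{definition}\label{def:H}
If $T$ has elements of order $d>1$, we let $H_d$ be the least value of $H(t)$ among them.
\end{definition}

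We now check the last column of Table~\ref{tab:sub}. Write $D_2=2A_1$ and $D_3=A_3$. Removing a vertex of mark $d>1$ from an affine diagram gives the following supports, with $d$ in brackets.
$$\begin{array}{c|c|l}
\text{Diagram} & H(t) & \text{Support}\\ \hline
\tilde D_{a+b} & 2(a+b)-2 & D_a+D_b\ [2],\ \text{ for } a,b\geq2\\
\tilde E_6 & 12 & A_5+A_1\ [2],\ \ 3A_2\ [3]\\
\tilde E_7 & 18 & A_7\ [2],\ \ D_6+A_1\ [2],\ \ A_5+A_2\ [3],\ \ 2A_3+A_1\ [4]\\
\tilde E_8 & 30 & D_8\ [2],\ \ E_7+A_1\ [2],\ \ A_8\ [3],\ \ E_6+A_2\ [3],\\
 & & A_7+A_1\ [4],\ \ D_5+A_3\ [4],\ \ 2A_4\ [5],\ \ A_5+A_2+A_1\ [6]
\end{array}$$
So the order and the support of $t$ determine $H(t)$. For each invariant in Table~\ref{tab:sub}, only one kind of support with the given $d$ is a union of components of $\Phi$, with three exceptions. For $A_3+4A_1$ and $2A_3+2A_1$, the group $T[2]$ does not inject into the cyclic group $A_3^*/A_3$. Hence the supports $4A_1$ and $A_3+2A_1$, respectively, do occur. For $D_6+2A_1$, the group $T$ injects into $(A_1^*/A_1)^2$, because $D_6$ is not a support. It therefore surjects, and the support $D_6+2A_1$ occurs. In each of the three cases this is the possibility with the smaller value of $H(t)$.

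\subsection{Exceptional curves and the fibers of the elliptic surface}

By a \textsl{cubic} we mean a Weierstrass cubic $F$, possibly singular, with origin $\OO$. Its smooth locus $F^0$ is a group, which we identify with $\Pic^0F$ by $P\mapsto(P)-(\OO)$. Every fiber of $\E$ is a cubic, and we identify it with its image in $|{-K}|$.

Let $I$ be the lattice with orthogonal basis $l,e_1,\ldots,e_8$, where $l^2=1$ and $e_i^2=-1$, and put $K=-3l+\sum e_i$. We identify $\Lambda$ with $K^\perp$, with the sign of the pairing reversed, so that $I=\Z K\oplus\Lambda$. A \textsl{marking} of $S$ is an isometry $I\cong\Pic S$ that sends $K$ to the canonical class. Over $\overline k$, markings exist and differ by elements of $W$. The map $e\mapsto e+K$ is a bijection from the lines to $R$, and $\langle e+K,e'+K\rangle=1-e\cdot e'$; see \cite{Dem} or \cite[Section 2.1]{DW}. So the diagram of a point is the graph that (F2) attaches to the roots of its lines.

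\begin{definition}
The \textsl{period} of a marked surface $S$ along a fiber $F$ is the restriction map $\chi\colon\Lambda\to\Pic^0F=F^0(k)$. A homomorphism on $\Lambda$ is \textsl{regular} if its kernel contains no root.
\end{definition}

A line $e$ has $e\cdot F=1$, so it meets $F$ in one smooth point. As $-K$ restricts to $(\OO)$, this point is $\chi(e+K)$. Hence for $P\in F^0(k)$ we have
\begin{equation}\label{eq:incidence}
P\in e\iff\chi(e+K)=P.
\end{equation}
No line contains $\OO$, since it would then meet the fiber through any other of its points twice. So $\chi$ is regular. The converse is the Torelli theorem of \cite{Loo,Mer}. We include a proof because we need it over any field.

\begin{proposition}\label{prop:torelli}
Let $F$ be a cubic over a field $k$, and let $\chi\colon\Lambda\to F^0(k)$ be regular. There is a marked del Pezzo surface $S_\chi$ of degree 1 over $k$, with an embedding of $F$ as a fiber, whose period is $\chi$. These data are unique up to a unique isomorphism.
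\end{proposition}

\begin{proof}
Extend $\chi$ to a homomorphism $I\to\Pic F$ by sending $-K$ to $(\OO)$. Then $\chi(l)$ has degree 3 and embeds $F$ in $\PP^2$, and $\chi(e_i)$ is the class of a unique point $P_i\in F^0(k)$. The $P_i$ are distinct, because the $e_i-e_j$ are roots. A line through three of them, a conic through six, or a plane cubic through all eight and singular at one, does not contain $F$. Intersecting such a curve with $F$ would show that, up to renumbering, one of the roots
$$l-e_1-e_2-e_3,\qquad 2l-e_1-\cdots-e_6,\qquad 3l-2e_1-e_2-\cdots-e_8$$
lies in the kernel of $\chi$. So the points are in general position, and their blow-up $S_\chi$ is a del Pezzo surface \cite[II, Th\'eor\`eme 1]{Dem}. The strict transform of $F$ is anticanonical and isomorphic to $F$. Restriction to it is $\chi$ on all of $I$. In particular $-K$ restricts to $(\OO)$, so $\OO$ is the base point.

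Now let $S$ be any surface as in the statement. The system $|l|$ maps $S$ to $\PP^2$ and contracts the $e_i$. The restriction $H^0(S,l)\to H^0(F,\chi(l))$ is injective, since $l+K$ is not effective, and both spaces have dimension 3. So $S$ is the surface just constructed. An automorphism of the data induces an automorphism of $\PP^2$ that fixes $F$ pointwise, and is therefore trivial.
\end{proof}

\section{Eight, nine and ten lines: two examples}\label{sec:examples}

\begin{example}\label{ex:E8}
Let $E$ be an elliptic curve over $k$, and let $P\in E(k)$ have order $m\geq30$, possibly infinite. Take the base of $R$ consisting of $e_1+e_2+e_3-l$ and the seven roots $e_{i+1}-e_i$. By (F1), the homomorphism $\chi(x)=\hgt(x)P$ is regular. Concretely, $S_\chi$ is obtained by embedding $E$ with the divisor $2(\OO)+(68P)$ and blowing up
$$22P,\ 23P,\ \ldots,\ 29P.$$
By \eqref{eq:incidence}, the point $P$ lies on the eight lines $2l-e_4-\cdots-e_8$ and $-K-e_i+e_{i+1}$. It lies on a ninth line, namely $-2K-e_8$, exactly when $m=30$. Thus every non-torsion point of every elliptic curve is the intersection of 8 lines on some del Pezzo surface of degree 1.
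\end{example}

\begin{example}\label{ex:five}
Let $p=5$ and $u\in k\setminus\F_5$. Parametrize the smooth points of the cuspidal curve $F\colon yz^2=x^3$ by $s\mapsto(s:s^3:1)$. A curve of degree $d$ cuts out $3d$ given smooth points exactly when their parameters sum to $0$. It follows that the points with parameters
$$(s_1,\ldots,s_8)=(1,\,2,\,3,\,4,\,u+1,\,u+2,\,u+3,\,u+4)$$
are in general position. On their blow-up, $\OO$ is the point of $F$ with parameter $u$, and the line $al-\sum b_ie_i$ meets $F$ at the parameter $-\sum b_is_i$. The point of $F$ with parameter $u+1$ has order 5, and it lies on the ten lines
\begin{gather*}
e_5,\qquad 2l-e_4-\cdots-e_8,\qquad l-K-e_2-e_3-e_4,\qquad -2K-e_8,\\
-K-e_i+e_{i+1}\quad(i=1,2,3,5,6,7).
\end{gather*}
\end{example}

\section{Any number of lines: proof of Theorem \ref{thm:all}}\label{sec:all}

For a prime $\ell$, put $r_\ell=\dim_{\F_\ell}T[\ell]$. Put $g_\ell=2$ if $\ell\neq p$, and $g_\ell=1$ if $\ell=p$. By convention, no prime divides $m=\infty$. In this section we prove the following complete form of Theorem~\ref{thm:all}.

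\begin{theorem}\label{thm:general}
Let $\Phi$ be a non-empty subsystem of $E_8$, and let $2\leq m\leq\infty$. Let $k$ be algebraically closed of characteristic $p\geq0$, and not algebraic over a finite field if $m=\infty$. Some del Pezzo surface of degree 1 over $k$ has a point of type $\Phi$ and order $m$ if and only if {\rm(I)} or {\rm(II)} holds.
\begin{enumerate}
\item[\rm(I)] We have $m\geq h(\Phi)$, and
\begin{enumerate}
\item[\rm(a)] $r_\ell\leq g_\ell$ for every prime $\ell$;
\item[\rm(b)] if $r_\ell=g_\ell$ and $\ell$ divides $m$, then $m>H_\ell$;
\item[\rm(c)] if $p=2$, $T\cong\Z/4$ and $m\equiv2\bmod4$, then $m>H_4$.
\end{enumerate}
\item[\rm(II)] We have $m=p$, and $(p,\Phi)$ is $(2,(4A_1)^*)$, $(2,8A_1)$, $(3,3A_2)$, $(3,4A_2)$ or $(5,2A_4)$.
\end{enumerate}
\end{theorem}

We start with the necessity of these conditions. Let $F$ be a cubic over an algebraically closed field $k$, and put $G=F^0(k)$. Let $\chi\colon\Lambda\to G$ be regular, and let $P\in G$ have order $m$. Assume that $\Delta=R\cap\chi^{-1}(P)$ is non-empty. By \eqref{eq:incidence}, the type of $P$ on $S_\chi$ is $\Phi=R\cap\Z\Delta$.

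\begin{lemma}\label{lem:structure}
We have $m\geq h(\Phi)$. The set $\Delta$ consists of a base $B$ of $\Phi$ and the lowest roots of the components with Coxeter number $m$.
\end{lemma}

\begin{proof}
If distinct $\alpha,\beta\in\Delta$ had positive product, then $\alpha-\beta$ would be a root in the kernel of $\chi$. So (F2) applies, and removing a vertex of mark 1 from each affine component leaves a base $B$ of $\Phi$. For $\alpha\in\Phi$ we then have $\chi(\alpha)=\hgt(\alpha)P$. By (F1), regularity gives $m\geq h(\Phi)$. All roots of $\Phi$ thus have height less than $m$ in absolute value, so $\alpha\in\Delta$ exactly when $\hgt(\alpha)$ is $1$ or $1-m$.
\end{proof}

Fix this base $B$. Unless $G=(k,+)$ and $p=2$, we can choose $P'\in G$ with $2P'=P$. For $c\in\frac12\Z$ we then write $cP$ for $(2c)P'$. The homomorphisms $\Qs\to G$ that map $B$ to $P$ are exactly those of the form
\begin{equation}\label{eq:psi}
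x\longmapsto\hgt(x)P+\psi(x+Q),\qquad \psi\in\mathrm{Hom}(T,G).
\end{equation}

\begin{lemma}\label{lem:psi}
Exclude the case where $G=(k,+)$ and $p=2$, and write $\chi|_{\Qs}$ as in \eqref{eq:psi}.
\begin{enumerate}[(i)]
\item We have $\Phi\neq8A_1$, and $\psi$ is injective.
\item Let $m$ be finite, and let $t\in T$ have order $d>1$. If $m/d\in c_t+\Z$ and $\psi(t)=(m/d)P$, then $m>H(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\Phi\neq8A_1$. By Lemma~\ref{lem:coset}, an element $t$ of prime order contains a root $\gamma$ of height $0$, so $\psi(t)=\chi(\gamma)\neq0$. Thus $\psi$ is injective. This argument uses only that $\chi$ is regular and maps $B$ to $P$. If $\Phi$ were $8A_1$, we could apply it to seven elements of $B$ and embed $(\Z/2)^3$ in $G$. This is impossible, as $|G[2]|\leq4$.

For (ii), suppose that $m\leq H(t)=d(c_t+1)$. Then $1-m/d$ lies in $c_t+\Z$, is at least $-c_t$, and is less than $c_t+1$. So it is the height of a root $\gamma\in t$. Then $\chi(\gamma)=P$ although $\gamma\notin Q$, a contradiction.
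\end{proof}

\begin{proposition}\label{prop:necessary}
The pair $(\Phi,m)$ satisfies {\rm(I)} or {\rm(II)}.
\end{proposition}

\begin{proof}
We know that $m\geq h(\Phi)$. Assume first that $p=0$ or that $F$ is not cuspidal. Then $\dim G[\ell]\leq g_\ell$ for all $\ell$, so Lemma~\ref{lem:psi}(i) gives (a). If $r_\ell=g_\ell$, then $\psi(T[\ell])=G[\ell]$. If moreover $\ell$ divides $m$, then $(m/\ell)P=\psi(t)$ for some $t$ of order $\ell$. As $c_t\in\Z$, Lemma~\ref{lem:psi}(ii) gives (b). In the situation of (c), the group $G[4]$ is cyclic and equals $\psi(T)$. The point $(m/4)P$ has order 4, so it is $\psi(t)$ for a generator $t$. Here $c_t=H_4/4-1$ is $7/2$ or $13/2$, so $m/4\in c_t+\Z$, and Lemma~\ref{lem:psi}(ii) gives (c).

Now assume that $G=(k,+)$ and $p>0$, so that $m=p$. If $T=0$, then (I) holds, so let $T\neq0$. If $p$ is odd, then $T$ is a $p$-group by Lemma~\ref{lem:psi}(i). Since $h(\Phi)\leq p$, Table~\ref{tab:sub} leaves only the pairs in (II), the types $5A_1$, $6A_1$, $7A_1$ for $p=2$, and the type $3A_2+A_1$ for $p=3$.

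We exclude these four types. Each is a single $W$-orbit, so there is a root $\gamma$ for which $B\cup\{\gamma\}$ is a base of a subsystem $\Phi'$ of type $6A_1$, $7A_1$, $8A_1$ or $4A_2$, respectively. The group $T'$ of $\Phi'$ is killed by $p$ and is larger than $T$. So some $x\in\Lambda\cap\Q\Phi'$ has a non-integral coordinate at $\gamma$, and
$$px=a\gamma+y\qquad\text{with } y\in Q,\ a\in\Z,\ p\nmid a.$$
Lemma~\ref{lem:coset}(iii), applied to $\Phi'$, shows that $p$ divides $a+\hgt(y)$. Hence $0=\chi(px)=a\chi(\gamma)-aP$. This gives $\chi(\gamma)=P$ although $\gamma\notin Q$, a contradiction.
\end{proof}

We turn to the constructions. From here on $\Phi$ is a given subsystem, with a base $B$.

\begin{lemma}\label{lem:extend}
Let $E$ be an elliptic curve over any field $k$ with $E(k)$ infinite, and let $P\in E(k)$ have order $m\geq h(\Phi)$. Let $\chi_0\colon\Qs\to E(k)$ be a homomorphism that maps $B$ to $P$, and maps no root of $\Qs\setminus Q$ to $0$ or $P$. Then $E$ is a fiber of a del Pezzo surface of degree 1 over $k$ on which $P$ has type $\Phi$.
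\end{lemma}

\begin{proof}
As $\Qs$ is a direct summand of $\Lambda$, we can extend $\chi_0$ to $\chi_1\colon\Lambda\to E(k)$. Choose a homomorphism $f\colon\Lambda\to\Z$ that vanishes on $\Qs$ and at no root outside $\Qs$. For $X\in E(k)$, put $\chi(x)=\chi_1(x)+f(x)X$. Multiplication by a non-zero integer on $E$ has finite fibers. So for all but finitely many $X$, no root outside $Q$ is mapped to $0$ or $P$. No root of $\Phi$ is mapped to $0$, by (F1). Hence $\chi$ is regular, and $P$ has type $\Phi$ on $S_\chi$.
\end{proof}

\begin{proposition}\label{prop:smooth}
Assume {\rm(I)}. Let $E$ be an elliptic curve over an algebraically closed field $k$, ordinary if $p>0$, and let $P\in E(k)$ have order $m$. Then $E$ is a fiber of a del Pezzo surface of degree 1 on which $P$ has type $\Phi$.
\end{proposition}

\begin{proof}
The group $G=E(k)$ is divisible, and $\dim G[\ell]=g_\ell$ for all $\ell$. Choose $P'$ with $2P'=P$, taking $P'\in\Z P$ if $m$ is odd. The cyclic group $C=\Z P'$ then has non-trivial $\ell$-torsion exactly when $\ell$ divides $m$. Call $\ell$ \textsl{critical} if $r_\ell=g_\ell$ and $\ell$ divides $m$. There is at most one critical prime. Indeed, $|T|$ has two prime factors only if $T\cong\Z/6$, and then only $p$ can be critical.

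For each prime $\ell$ we choose an embedding $T[\ell]\to G[\ell]$. If $\ell$ is not critical, then by (a) we can choose it so that its image meets $C$ trivially. If $\ell$ is critical, we take $t_0$ of order $\ell$ with $H(t_0)=H_\ell$, and send it to $(m/\ell)P$. By divisibility these maps extend to an embedding $\psi\colon T\to G$. If there is no critical prime, then $\psi^{-1}(C)=0$. Otherwise $\psi^{-1}(C)$ is a cyclic $\ell$-group containing $t_0$.

Define $\chi_0$ by \eqref{eq:psi}, and let $\gamma$ be a root in a coset $t\neq0$. By Lemma~\ref{lem:extend} it suffices to show that $\chi_0(\gamma)\neq0,P$. This is clear if $\psi(t)\notin C$. Otherwise there is a critical prime $\ell$, and by Table~\ref{tab:sub} the order of $t$ is $\ell$ or 4.

Suppose that $t=jt_0$ with $0<j<\ell$. Then $t$ has the same order and support as $t_0$, so $H(t)=H_\ell$. Both $H_\ell$ and $m$ are multiples of $\ell$, so (b) gives
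$$|\hgt(\gamma)|\leq H_\ell/\ell-1\leq m/\ell-2.$$
Thus $\chi_0(\gamma)=nP$, where the integer $n=\hgt(\gamma)+jm/\ell$ satisfies $2\leq n\leq m-2$, as required.

Suppose that $t$ has order 4, so that $t_0=2t$. This cannot happen for $\Phi=2A_3+2A_1$, since there the support of $t_0$ contains a component $A_1$. So $T\cong\Z/4$, and since 2 is critical, $p=2$. The group $C$ has order $2m$, and $\psi(t)=\pm(m/2)P'$. Hence $\chi_0(\gamma)=nP'$ with $n=2\hgt(\gamma)\pm m/2$. Here $2\hgt(\gamma)$ is odd, of absolute value at most $H_4/2-2$. If 4 divides $m$, then $n$ is odd. If not, then (c) gives $2<|n|<m$. In both cases $n\not\equiv0,2\bmod 2m$.
\end{proof}

\begin{proposition}\label{prop:cusp}
Each pair in {\rm(II)} occurs on a cuspidal fiber, over every algebraically closed field $k$ of characteristic $p$.
\end{proposition}

\begin{proof}
The group $G=(k,+)$ has infinite dimension over $\F_p$. In each case $pT=0$, so heights on $\Qs$ are integers by Lemma~\ref{lem:coset}(iii). Choose $P\neq0$ in $G$, and an embedding $\psi\colon T\to G$ whose image meets $\F_pP$ trivially. Define $\chi_0$ by \eqref{eq:psi}. It kills no root of $\Phi$, since $h(\Phi)=p$, and it maps $\Qs\setminus Q$ outside $\F_pP$. If $\Phi$ has rank 8, we conclude by Proposition~\ref{prop:torelli}.

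For $(4A_1)^*$ and $3A_2$, the lattice $\Qs$ is $D_4$ and $E_6$, respectively. Extend $\chi_0$ to $\chi\colon\Lambda\to G$ by sending a basis of a complement of $\Qs$ to elements that are linearly independent modulo $\chi_0(\Qs)$. For a root $\gamma\notin\Qs$, the root lattice $\Qs+\Z\gamma$ is $D_5$, $D_4+A_1$, $E_7$ or $E_6+A_1$. None of these is in Table~\ref{tab:sub}, so $\gamma$ is primitive in $\Lambda/\Qs$. Therefore $\chi(\gamma)\notin\chi_0(\Qs)$. So $\chi$ is regular, and $P$ has type $\Phi$ on $S_\chi$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{thm:general} and \ref{thm:all}}]
Over a field as in Theorem~\ref{thm:general}, there is an elliptic curve, ordinary if $p>0$, with a point of order $m$. For $m=\infty$, take a curve of positive rank over $\Q$ if $p=0$, and a curve over $\overline{\F}_p$ with a point not defined over $\overline{\F}_p$ if $p>0$. So Theorem~\ref{thm:general} follows from Propositions~\ref{prop:necessary}, \ref{prop:smooth} and~\ref{prop:cusp}.

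The first part of Theorem~\ref{thm:all} is Lemma~\ref{lem:structure}. For $p\notin\{2,3,5\}$, neither (c) nor (II) applies. Condition (a) excludes the three types with $r_2\geq3$. Condition (b) concerns the seven types with some $r_\ell=2$, and for these it excludes the multiples $m$ of $\ell$ with $h(\Phi)\leq m\leq H_\ell$. These are the 23 pairs listed.
\end{proof}

\section{The case of 8 or more lines: proof of Theorems \ref{thm:nine} and \ref{thm:eight}}\label{sec:many}

By Lemma~\ref{lem:structure}, a point of type $\Phi$ and order $m$ lies on exactly $\rk\Phi+a$ lines, where $a$ is the number of components of $\Phi$ with Coxeter number $m$. By (F4) there are 15 subsystems of rank 8, namely the 13 in Theorem~\ref{thm:eight}, together with $D_4+4A_1$ and $8A_1$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:nine}}]
Suppose that $\rk\Phi+a\geq9$. Then $a\geq1$, so $m=h(\Phi)$. If $\rk\Phi\leq7$, then $a\geq2$. Two components with equal Coxeter number and total rank at most 7 have type $A_1$, $A_2$ or $A_3$. Since $2A_2+3A_1$ is not a subsystem by (F4), we find that $\Phi$ has rank 8 or is one of
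$$5A_1,\quad 6A_1,\quad 7A_1,\quad 3A_2,\quad 3A_2+A_1,\quad 2A_3+A_1.$$
Conversely, each of these 21 types has $\rk\Phi+a\geq9$ when $m=h(\Phi)$.

We apply Theorem~\ref{thm:general} to them. The three types with $r_2\geq3$ fail (a). For the others, Table~\ref{tab:sub} shows that
\begin{equation}\label{eq:small}
\text{every prime $\ell$ dividing $|T|$ divides $m$ and satisfies $m\leq H_\ell$.}
\end{equation}
So (a) and (b) hold exactly when $r_\ell<g_\ell$ for all these primes, that is, when $T$ is cyclic of order not divisible by $p$. Condition (c) is then empty. Adding the four pairs of (II) with at least 9 lines, we obtain Table~\ref{tab:nine}.

Finally, suppose that no row allows $(m,p)$. Then $(m,p)=(4,2)$, or $m\geq6$ and $p\neq5$, or $m\geq7$ and $p=5$. In these cases (I) holds for $4A_2$, for $2A_4$, and for $A_5+A_2+A_1$, respectively. Each gives a point of order $m$ on 8 lines.
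\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:eight}}]
For $m=\infty$ we have $a=0$, so the point lies on 8 lines exactly when $\Phi$ has rank 8. The only condition in Theorem~\ref{thm:general} is (a). It always excludes $D_4+4A_1$ and $8A_1$. It excludes $2D_4$, $D_6+2A_1$ and $2A_3+2A_1$ exactly when $p=2$, and $4A_2$ exactly when $p=3$. For the other nine types $T$ is cyclic, and (a) holds.
\end{proof}

\section{The case of rational points: proof of Theorem \ref{thm:rational}}\label{sec:rational}

Let $E$ be an elliptic curve over a field $k$ of characteristic $0$. The periods constructed above need not take values in $E(k)$. We first show that $S_\chi$ is defined over $k$ as soon as the $W$-orbit of $\chi$ is Galois stable. We remove the automorphisms by means of a normal vector, in the spirit of the argument for pointed curves in \cite{DE}.

\begin{lemma}\label{lem:descent}
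Let $\chi\colon\Lambda\to E(\overline k)$ be regular. Suppose that for each $\sigma\in\Gal(\overline k/k)$ there is a $w\in W$ with $\sigma\circ\chi=\chi\circ w$. Then $S_\chi$, together with the embedding of $E$, descends to $k$.
\end{lemma}

\begin{proof}
Choose a finite Galois extension $L/k$ with $\chi(\Lambda)\subset E(L)$, and form $S=S_\chi$ over $L$. Let $\Gamma$ be the group of automorphisms of $S$ that are semilinear for some $\sigma\in\Gal(L/k)$ and restrict to the natural action of $\sigma$ on $E_L$. The conjugate of $S$ by $\sigma$ has period $\sigma\circ\chi$. By Proposition~\ref{prop:torelli}, the elements of $\Gamma$ therefore correspond to the pairs $(\sigma,w)$ with $\sigma\circ\chi=\chi\circ w$. So $\Gamma$ surjects onto $\Gal(L/k)$, and the kernel $\Gamma_0$ is finite and independent of $L$.

In characteristic $0$, the finite group $\Gamma_0$ acts faithfully and semisimply on the tangent plane of $S$ at $\OO$. It acts trivially on the tangent line of $E$, so it acts faithfully on the quotient line $N$. It thus acts on $N$ as the group of $n$-th roots of unity, where $n=|\Gamma_0|$. Hence $\Gal(L/k)$ acts semilinearly on $N^{\otimes n}$, and by Hilbert's Theorem 90 it fixes a non-zero vector. After enlarging $L$, we can write this vector as $v^{\otimes n}$ with $v\in N$.

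The group $\Gamma$ permutes the vectors $\zeta v$ with $\zeta^n=1$, and $\Gamma_0$ permutes them simply transitively. So the stabilizer of $v$ in $\Gamma$ maps isomorphically onto $\Gal(L/k)$. It is a descent datum on $S$ extending the one on $E_L$, and it is effective because $S$ is projective.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $P$ be as in Theorem~\ref{thm:rational}(i), and let $\Phi$ be the type of the chosen diagram. The regular homomorphisms $\Lambda\to E(\overline k)$ for which $P$ has type $\Phi$ form a single $W$-orbit.
\end{proposition}

\begin{proof}
Condition (I) holds, so such homomorphisms exist by Proposition~\ref{prop:smooth}. Let $\chi$ and $\chi'$ be two of them. After applying an element of $W$, we may assume that both map the same base $B$ to $P$. As $\Phi$ has rank 8, they are given by \eqref{eq:psi}, with the same $P'$ and with embeddings $\psi$ and $\psi'$.

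We claim that the stabilizer of $B$ in $W$ surjects onto $\mathrm{Aut}(T)$. This stabilizer consists of the automorphisms of the Dynkin diagram that preserve the subgroup $T\subset Q^*/Q$. It contains $-w_0$, which acts on $T$ as $-1$. This proves the claim except for $2A_4$ and $4A_2$.

For $2A_4$, the norms in (F3) show that, with suitable signs, $T\subset(\Z/5)^2$ is generated by $(1,2)$. The diagram automorphism $(a,b)\mapsto(b,-a)$ acts on $T$ as multiplication by 2. For $4A_2$, every non-zero element of $T\subset\F_3^4$ has support $3A_2$. So the four coordinates are pairwise independent on $T$, and with their negatives they are all eight non-zero linear forms on $T$. Every automorphism of $T$ is thus induced by a signed permutation of the coordinates, which is a diagram automorphism. This proves the claim.

If $w$ stabilizes $B$, then $\chi\circ w$ corresponds to $\psi\circ w$. For $4A_2$, both $\psi$ and $\psi'$ are isomorphisms onto $E[3]$, so the claim finishes the proof.

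In the other cases $T$ is cyclic, of order $d$ dividing $m$. Let $M\subset E[d]$ be generated by $(m/d)P$. If $\psi(T)\cap M\neq0$, then $(m/\ell)P=\psi(t)$ for some $t$ of prime order $\ell$, which contradicts Lemma~\ref{lem:psi}(ii) and \eqref{eq:small}. So $\psi$ induces an isomorphism $T\to E[d]/M$, and so does $\psi'$. By the claim we may assume that these isomorphisms agree. Then $\psi-\psi'\in\mathrm{Hom}(T,M)$, and we may assume that it is non-zero.

Let $\Phi_1$ be a component with Coxeter number $m$. The rest of $\Phi$ is empty or is one of $A_1$, $A_2$, $A_3$, $A_4$, $A_2+A_1$. It contains no support, so $T$ injects into $Q_1^*/Q_1$. By duality and (F3), there is then a minuscule weight $\mu$ of $\Phi_1$ with
$$(\psi-\psi')(x+Q)=m\langle x,\mu\rangle P\qquad\text{for all }x\in\Lambda.$$
In $B$, replace the simple root dual to $\mu$ by the lowest root of $\Phi_1$. By (F2) the result is a base of $\Phi$, so it is $w(B)$ for some $w\in W(\Phi)$. The vector $\rho-m\mu$ has product 1 with each of its elements, so $w\rho=\rho-m\mu$. Since $w$ acts trivially on $T$, we get
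$$\chi(w^{-1}x)=\chi(x)-m\langle x,\mu\rangle P=\chi'(x)$$
for all $x\in\Lambda$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:rational}}]
(i) As $P\in E(k)$, the orbit in Proposition~\ref{prop:rigid} is Galois stable. Existence follows from Lemma~\ref{lem:descent}, and uniqueness from Proposition~\ref{prop:torelli}.

For the other parts we use that each of $\Z/5$, $\Z/6$ and $\Z/2\times\Z/8$ is contained in $E(\Q)$ for some elliptic curve $E$ of positive rank \cite{AM,KS}. We also use Mazur's theorem that a rational torsion point of an elliptic curve over $\Q$ has order at most 12 \cite{Maz}.

\medskip
(ii) The smooth locus of a singular fiber over $\Q$ is the additive group or a torus split by a quadratic field, so its rational torsion points have order at most 6. With Mazur's theorem, this excludes the orders 14, 18 and 30. Each of 5, 6, 8, 9 and 12 is the order of a rational point on some elliptic curve over $\Q$, so (i) gives the rows with these orders.

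For the orders 2 and 4, take $E$ of positive rank with points $X,Y\in E(\Q)$ of orders 8 and 2 that generate $\Z/8\times\Z/2$. For $\Phi=5A_1$, put $P=4X$, and apply Lemma~\ref{lem:extend} to \eqref{eq:psi} with $\psi(T)=\{0,Y\}$. For $\Phi=2A_3+A_1$, put $P=2X+Y$. Here $T$ is generated by the class of a root $\omega$ of height $7/2$. Since $4X=14P$, there is a homomorphism $\chi_0\colon\Qs\to E(\Q)$ that maps $B$ to $P$ and $\omega$ to $X$. None of $X,2X,3X$ lies in $\Z P$, so Lemma~\ref{lem:extend} applies again.

It remains to treat $m=3$, with $\Phi=3A_2$ or $3A_2+A_1$. The smooth members of the pencil $x^3+y^3+z^3=\lambda xyz$, with origin $(1:-1:0)$, have 3-torsion $\Z/3\times\mu_3$. The singular members and the points of order at most 12 lie in a proper closed subset of $\PP^2$. By Mazur's theorem, the member $E'$ through a rational point outside this subset has positive rank.

Let $E$ be the twist of $E'$ by $L=\Q(\sqrt{-3})$, and let $\sigma$ generate $\Gal(L/\Q)$. Then $E(\Q)$ has a point $P$ of order 3. The subgroup $E^-\subset E(L)$ on which $\sigma$ acts as $-1$ is isomorphic to $E'(\Q)$, and it meets $\Z P$ trivially. Embed $T\cong\Z/3$ in $E^-$. As $E^-$ is infinite, the argument of Lemma~\ref{lem:extend} extends this to a homomorphism $\psi\colon\Lambda/Q\to E^-$ that vanishes at no root outside $Q$. Put
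$$\chi(x)=-\langle x,2\rho\rangle P+\psi(x+Q)\qquad(x\in\Lambda).$$
Then $\chi$ maps $B$ to $P$, and maps the roots outside $Q$ outside $\Z P$. So it is regular, and $P$ has type $\Phi$. The element $-w_0\in W$ fixes $\rho$ and acts as $-1$ on $\Lambda/Q$. Hence $\sigma\circ\chi=\chi\circ(-w_0)$, and Lemma~\ref{lem:descent} applies.

\medskip
(iii) The type $4A_2$ is covered by (i). For every other type in question, Table~\ref{tab:sub} shows that $T$ embeds in $\Z/5$, $\Z/6$ or $\Z/2\times\Z/8$. So there is an elliptic curve $E$ over $\Q$ with an embedding $\psi\colon T\to E(\Q)$ and a point $P'\in E(\Q)$ of infinite order. Put $P=2P'$. The homomorphism \eqref{eq:psi} maps $\Qs\setminus Q$ outside $\Z P'$, and Lemma~\ref{lem:extend} gives the surface.
\end{proof}

\end{document}
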